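\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Current responsivity of short semiconductor superlattices:\\
exact solution and ultimate limits for THz-photon detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The responsivity of a superlattice THz-photon detector is derived for samples shorter than the electronic mean free path, where the existing miniband theory does not apply. A relaxation-time equation for the density matrix of a narrow miniband is solved together with the Poisson equation. The solution is exact for any number of periods $N$ if the end wells are ideal, and for $N\le2$ with their quantum capacitance and contact broadening included. Explicit stability conditions are proved. For frequencies above twice the scattering rate, the maximum of the responsivity over bias, miniband width and all passive matching circuits is found in closed form. The frequency integral of the responsivity is shown to obey a sharp bound, $2e/N\hbar$ for ideal end wells, which contains no material parameter. For a stable three-well GaAs detector at room temperature the model gives 38--61 A/W in the 1--3 THz band, or 25--47\% of the quantum efficiency $e/\hbar\omega$. This is 15--17 times the best value possible for the 100-period diodes considered earlier, at equal intrinsic scattering rate and contact resistivity.
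\end{abstract}
\maketitle

\section{INTRODUCTION}

The non-linear THz response of superlattices originates in the Bloch dynamics of miniband electrons described by Esaki and Tsu \cite{ET}. A THz field modulates the phase of the Bloch oscillations and thereby lowers the dc current \cite{IR}. Fast room-temperature detectors have been built on this effect \cite{Klapp}.

The theory of these devices was given by Ignatov and Jauho \cite{IJ}, who combined the Boltzmann equation with an equivalent circuit containing the antenna and a series resistance. They found that hybrid plasma-Bloch oscillations \cite{IS} improve the coupling. Varying the parameters one at a time, they obtained 2--3 A/W at 1--3 THz, a few percent of the quantum efficiency $e/\hbar\omega$ of a superconducting junction \cite{TF}. Later papers added polar phonons \cite{I02} and plasmon polaritons in the contacts \cite{I14}. A strong bolometric enhancement was predicted for superlattices in which lateral confinement or a quantising magnetic field suppresses inelastic scattering \cite{I17}.

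All these calculations use bulk transport equations. In Ref.~\cite{IJ} the length $L$ must exceed the mean free path $\ell$, and the photon energy must be much smaller than the miniband width $\Delta$. The ratio of the high-frequency responsivity to $e/\hbar\omega$ is then at most $(\hbar\omega/\Delta)(\ell/L)$, a product of two small numbers. It was noticed there that a single period of a long sample can respond more strongly than $e/\hbar\omega$, but a short sample could not be treated. Diodes with six periods have since been used as mixers and studied by Monte-Carlo simulation \cite{Pav}. The theory of sequential tunnelling \cite{KS,Wacker} applies to any length, but only for weak coupling between the wells, which gives low peak currents.

Exact results for finite coherent chains are known in the theory of open quantum systems. With dephasing and no field, the stationary one-particle density matrix is tridiagonal \cite{Zn}. In a fixed static tilt the tridiagonal form gives the dc current exactly for two and three sites, and approximately for longer chains \cite{Jacob}; see also Ref.~\cite{Kol}.

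In the present paper we carry the tridiagonal form over to a time-dependent, self-consistent field. This removes the restrictions $\ell<L$ and $\hbar\omega\ll\Delta$ from the detector theory, at the price of requiring a miniband that is narrow on the thermal or Fermi energy scale. We then prove stability conditions, determine the largest possible responsivity, and derive a sum rule that limits its product with the bandwidth. Finally, we evaluate the formulae for GaAs structures.

\section{DESCRIPTION OF THE MODEL}

We consider $N+1$ identical quantum wells, $m=0,\dots,N$, each with one subband. The Hamiltonian for the motion along the axis is
\begin{equation}
H_{mm}=U_m,\qquad H_{m,m\pm1}=-J,\qquad U_{m-1}-U_m=eV_m,
\end{equation}
where $J=\Delta/4$ and $V_m$ is the voltage across barrier $m=1,\dots,N$. The carrier charge $e$ is taken as positive.

Let $\rho_{ml}$ be the density matrix summed over spin and in-plane momentum. Let $n$ be the equilibrium number of electrons in a well, and $D=\partial n/\partial\mu$ its derivative with respect to the chemical potential. To first order in $J$ the equilibrium matrix has the elements $n$ on the diagonal and $JD$ next to it. In the relaxation-time approximation
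\begin{align}
\dot\rho_{ml}&=-\frac{i}{\hbar}[H,\rho]_{ml}-\nu_{ml}\left(\rho_{ml}-JD\,\delta_{|m-l|,1}\right),\quad m\ne l,\label{off}\\
\dot\rho_{mm}&=-\frac{i}{\hbar}[H,\rho]_{mm}+\frac{I}{e}\,(\delta_{m0}-\delta_{mN}),\label{diag}
\end{align}
where $I(t)$ is the current in the leads. The end wells exchange electrons with the contacts at a rate $\Gamma$, so that
\begin{equation}
\nu_{ml}=\nu_0+\tfrac12(\Gamma_m+\Gamma_l).
\end{equation}
Here $\nu_0$ is the intrinsic scattering rate, and $\Gamma_m$ equals $\Gamma$ for the end wells and zero otherwise. For an infinite uniform stack, a Fourier transform in $m-l$ turns Eq.~(\ref{off}) into the Boltzmann equation of Ref.~\cite{IJ} with the equilibrium function $f_0\propto n+2JD\cos(p_zd/\hbar)$, where $d$ is the period.

The field is determined by the Poisson equation
\begin{equation}
e(\rho_{mm}-n)=C_1(V_{m+1}-V_m),\qquad V_0=V_{N+1}=0,\label{poisson}
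\end{equation}
where $C_1$ is the capacitance of one period. The voltage across the stack is the difference between the electrochemical potentials of the end wells:
\begin{equation}
V=\sum_mV_m+\frac{\rho_{00}-\rho_{NN}}{eD}=\sum_mV_m+\alpha(V_1+V_N).\label{volt}
\end{equation}
The parameter $\alpha=C_1/e^2D$ is the ratio of the geometrical to the quantum capacitance \cite{Luryi}. We call the end wells ideal if the terms containing $\alpha$ and $\Gamma$ are neglected, as they are in the bulk theory.

Following Ref.~\cite{IJ}, we represent the contacts by a series resistance $R_S$. Each end well is joined to its contact by the conductance $e^2D\Gamma$, and hence
\begin{equation}
R_S\ge 2/(e^2D\Gamma).\label{rmin}
\end{equation}
A lower resistance must therefore be paid for by a broader line.

The model assumes that the higher subbands play no role and that
\begin{equation}
J,\ \hbar\omega,\ \hbar\nu_{ml},\ eV_m\ll E_T,\qquad I\ll en\Gamma.\label{valid}
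\end{equation}
Here $E_T=n/D$ is $kT$ for a non-degenerate gas and the Fermi energy for a degenerate one. The last inequality keeps the contacts linear. No condition is placed on $\hbar\omega/\Delta$, on $J/\hbar\nu_0$, or on $\ell/L=\Delta/(2N\hbar\nu_0)$.

\section{THEORETICAL FORMALISM}

\subsection{Exact solution for a finite stack}

Introduce $z_m=\rho_{m,m-1}/JD$ and $\nu_m=\nu_{m,m-1}$. Equations (\ref{off})--(\ref{poisson}) give
\begin{align}
\dot z_m={}&\frac{ie}{\hbar}V_mz_m-\nu_m(z_m-1)+\frac{ie\alpha}{\hbar}(2V_m-V_{m-1}-V_{m+1})
+\frac{i}{\hbar D}(\rho_{m+1,m-1}-\rho_{m,m-2}),\label{z}\\
I={}&C_1\dot V_m+\frac{2eJ^2D}{\hbar}\,{\rm Im}\,z_m,\label{amp}
\end{align}
where elements lying outside the matrix are zero. The equations for the elements with $|m-l|\ge2$ are homogeneous except for one source,
\begin{equation}
\dot\rho_{m+1,m-1}=\dots+\frac{iJ^2D}{\hbar}(z_m-z_{m+1}),\qquad 1\le m\le N-1.\label{src}
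\end{equation}

Suppose that either $N\le2$, or the end wells are ideal and $N$ is arbitrary. Put
\[
V_m=v(t),\qquad z_m=z(t),\qquad \rho_{ml}=0\ \text{ for } |m-l|\ge2.
\]
The source (\ref{src}) then vanishes for every $m$, including those next to the boundaries. In each of the cases considered, $\nu_m=\nu_0+\Gamma/N$ and $\alpha(2V_m-V_{m-1}-V_{m+1})=2\alpha v/N$ for all $m$. The $N$ equations (\ref{z}) therefore coincide, and so do the $N$ equations (\ref{amp}). The substitution $\chi=(z+2\alpha/N)/(1+2\alpha/N)$ and Eq.~(\ref{volt}) reduce them to
\begin{equation}
\dot\chi=\nu\left(i\frac{V(t)}{V_P}\chi-\chi+1\right),\qquad I=C\dot V+2I_P\,{\rm Im}\,\chi,\label{main}
\end{equation}
with
\begin{gather}
N_{\rm eff}=N+2\alpha,\qquad \nu=\nu_0+\Gamma/N,\nonumber\\
V_P=\frac{N_{\rm eff}\hbar\nu}{e},\qquad I_P=\frac{eJ^2D}{\hbar}\frac{N_{\rm eff}}{N},\qquad C=\frac{C_1}{N_{\rm eff}}.\label{par}
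\end{gather}

Equation (\ref{main}) holds for any waveform and amplitude of $V(t)$. Its solution is the path integral of the bulk theory [Eq.~(11) of Ref.~\cite{IJ}], now with the parameters (\ref{par}). {\it The mean free path does not enter.} The reason is that the commutator of the hopping matrix with a uniform tridiagonal $\rho$ is non-zero only in its two corners. These two elements describe the flow of charge into the end wells, which the leads supply.

The argument is unchanged if the real and imaginary parts of $\rho_{ml}$ relax at different rates. The two-rate balance equations of Ref.~\cite{I17} thus extend to short stacks in the same way.

For $N\ge3$ with non-ideal end wells the solution is not uniform. Averaging Eq.~(\ref{z}) over $m$ removes its last term and gives the same equation as before for the mean values $\bar z$ and $\bar V$, apart from the remainder
\[
\overline{\left[\frac{ie}{\hbar}(V_m-\bar V)-(\nu_m-\nu)\right](z_m-\bar z)}+\frac{ie\alpha}{\hbar N}(V_1+V_N-2\bar V).
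\]
Equation (\ref{volt}) acquires the remainder $\alpha(V_1+V_N-2\bar V)$. Each term is a product of two factors that vanish at $\alpha=\Gamma=0$. Equations (\ref{main}) and (\ref{par}) are therefore correct to first order in $\alpha$ and $\Gamma$ for every $N$, provided that the solution depends smoothly on these parameters.

\subsection{Small-signal response}

Let $u$ be the dc voltage in units of $V_P$, with $0<u\le1$, and put
\[
b=1-u^2,\qquad w=\omega/\nu,\qquad s=w^2,\qquad {\cal D}=(1+iw)^2+u^2.
\]
Since Eq.~(\ref{main}) has the bulk form, we can use its known expansion [Eqs.~(21) and (33) of Ref.~\cite{IJ}]. The electronic conductance and the dc current change per unit absorbed power are
\begin{align}
G(\omega)&=\nu CX\,\frac{b+iw}{\cal D},\qquad X=\frac{\omega_P^2}{\nu^2(1+u^2)},\label{G}\\
R_i^{(0)}&=-\frac{1}{V_P}\,\frac{u\,(2+b+s)}{(1+u^2)(b+s)}.\label{R0}
\end{align}
The plasma frequency follows from Eq.~(\ref{par}):
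\begin{equation}
\omega_P^2=\frac{2eI_P}{\hbar C_1}=\frac{2J^2}{\alpha\hbar^2}\frac{N_{\rm eff}}{N}.\label{wp}
\end{equation}

\subsection{Stability of the uniform field}

A positive differential conductance does not by itself exclude growing non-uniform oscillations in a coherent stack. We show that, for any $J$ and $I_P$, the uniform state is linearly stable in the following cases:
\begin{itemize}
\item[(a)] ideal end wells, any $N$, and $u^2<1/N$;
\item[(b)] $N=1$ and $u\le1$;
\item[(c)] $N=2$ and $u\le1$, provided that
\begin{equation}
\frac{2(1+\alpha)}{1+5\alpha}<\frac{\nu_0+\Gamma}{\nu_0+\Gamma/2}.\label{stab}
\end{equation}
\end{itemize}
The external circuit is assumed passive, with a finite dc resistance. Condition (\ref{stab}) is always met for $\alpha>1/3$.

We measure time in units of $1/\nu$. Let $a$ be the vector with components $e\,\delta V_m/\hbar\nu$, and let $g^{(k)}_m=i^{-k}\delta\rho_{m+k,m}/JD$ for $k=1,\dots,N$. The linearised Eq.~(\ref{off}) is
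\begin{equation}
\dot g^{(k)}=(iku-\gamma_k)g^{(k)}+(Kg)^{(k)}+A(1+i\lambda)\,a\,\delta_{k1},\label{lin}
\end{equation}
where $\gamma_k$ is the relaxation rate of the $k$th diagonal and
\[
(Kg)^{(k)}_m=\frac{J}{\hbar\nu}\left(g^{(k-1)}_m-g^{(k-1)}_{m+1}-g^{(k+1)}_m+g^{(k+1)}_{m-1}\right).
\]
Here $g^{(0)}$ is set to zero, because the populations are included in the last term of Eq.~(\ref{lin}). The matrix $K$ is real and antisymmetric.

The constants $A>0$ and $\lambda$ are read off from Eq.~(\ref{z}). In case (a) we have $A(1+i\lambda)=1/(1-iu)$, so that $\lambda=u$, and $\gamma_k=1$. For $N=1$, and for perturbations with $\delta V_1=\delta V_2$ at $N=2$, only $k=1$ occurs, again with $\lambda=u$ and $\gamma_1=1$. For perturbations with $\delta V_1=-\delta V_2$ at $N=2$, we have $A(1+i\lambda)=z+3\alpha$ with $z=(1+\alpha)/(1-iu)-\alpha$. Hence
\begin{equation}
\lambda=\frac{u(1+\alpha)}{1+3\alpha+2\alpha u^2},\qquad\gamma_1=1,\qquad\gamma_2=\frac{\nu_0+\Gamma}{\nu}.\label{anti}
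\end{equation}

Write $g=p+i(q+\lambda p)$ with real $p$ and $q$. Then
\begin{align*}
\dot p^{(k)}&=-(\gamma_k+ku\lambda)p^{(k)}-ku\,q^{(k)}+(Kp)^{(k)}+Aa\,\delta_{k1},\\
\dot q^{(k)}&=-(\gamma_k-ku\lambda)q^{(k)}+ku(1+\lambda^2)p^{(k)}+(Kq)^{(k)}.
\end{align*}
Consider the positive form $W=\sum_k\left[|p^{(k)}|^2+|q^{(k)}|^2/(1+\lambda^2)\right]/2A$. In its time derivative the cross terms cancel and $K$ drops out:
\begin{equation}
\dot W=a\cdot p^{(1)}-\frac1A\sum_k\left[(\gamma_k+ku\lambda)|p^{(k)}|^2+\frac{\gamma_k-ku\lambda}{1+\lambda^2}|q^{(k)}|^2\right].\label{lyap}
\end{equation}

By Eq.~(\ref{amp}), $a\cdot p^{(1)}$ is a positive multiple of
\[
\delta I\sum_m\delta V_m-\frac{d}{dt}\sum_m\frac{C_1}{2}\,\delta V_m^2.
\]
The first term is zero for the perturbations (\ref{anti}). In the other cases it is a positive multiple of the power supplied by the external circuit. A positive combination of $W$, the electrostatic energy and the energy of the circuit therefore cannot increase if $ku\lambda\le\gamma_k$ for all $k$. If these inequalities are strict, it stays constant only for $g=0$, which by Eq.~(\ref{lin}) implies $a=0$. All perturbations of the stack then decay.

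This proves (a). For the perturbations (\ref{anti}), $u\lambda$ increases with $u$ up to $(1+\alpha)/(1+5\alpha)$, which gives condition (\ref{stab}). There remains the uniform perturbation at $u=1$. It is undamped only if $p=0$ and $q$ is constant. This is a static change of voltage without a change of current, which a bias source of finite resistance does not allow. Statements (b) and (c) follow.

\section{CURRENT RESPONSIVITY}

\subsection{Equivalent circuit}

The responsivity $R_i$ is the change of the dc current divided by the power $P_i$ available from the antenna. Let $Z=1/(G+i\omega C)$. A passive network delivers at most $P_i$ to the diode, and the electrons absorb the fraction ${\rm Re}Z/({\rm Re}Z+R_S)$ of it. The dc signal is further divided by at least $1+R_SG(0)$. Thus, as in Refs.~\cite{IJ,I14},
\begin{equation}
|R_i|\le\frac{|R_i^{(0)}|}{[1+R_SG(0)]\,(1+R_S/{\rm Re}Z)}.\label{circ}
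\end{equation}
Equality holds for a lossless conjugate match and a short-circuited dc output.

\subsection{Maximum responsivity}

Fix $N$, $\alpha$, $\nu$, $R_SC_1$ and a frequency $\omega\ge2\nu$. The maximum of $|R_i|$ over the bias $0<u\le1$, the miniband width and all passive networks is
\begin{equation}
|R_i|_{\max}=\frac{e}{2\hbar\nu}\,\frac{1+2\nu^2/\omega^2}{N_{\rm eff}+N_*},\label{max}
\end{equation}
where
\begin{equation}
N_*=\nu R_SC_1h,\qquad h=\sigma-s+2,\qquad\sigma=\sqrt{s^2+4}.
\end{equation}
It is attained at
\begin{equation}
u=1,\qquad\omega_P^2=2\sqrt{\omega^4+4\nu^4}.\label{opt}
\end{equation}
For $\omega<2\nu$, Eq.~(\ref{max}) is still attained and is the maximum at $u=1$.

To prove this, put $r=\nu R_SC$ and note that $X$ takes all positive values as $J$ is varied. From Eq.~(\ref{G}),
\[
R_SG(0)=\frac{rXb}{1+u^2},\qquad\frac{R_S}{{\rm Re}Z}=\frac{rQ}{(1+u^2)(b+s)},
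\]
where
\[
Q=\frac{|X(b+iw)+iw{\cal D}|^2}{X}=X(s+b^2)+2s(2-s-3b)+\frac{s|{\cal D}|^2}{X}.
\]
Inserting these in Eq.~(\ref{circ}) and dropping the non-negative term in $r^2$, we obtain
\begin{equation}
\frac{1}{|R_i|V_P}\ge\frac{(1+u^2)(b+s)}{u(2+b+s)}+r\,\frac{Q+Xb(b+s)}{u(2+b+s)}.\label{two}
\end{equation}
The first term is at least $2s/(2+s)$, because $1+u^2\ge2u$ and $b\ge0$.

In the second term we discard the contributions $Xb^2$ and minimise over $X$:
\begin{equation}
Q+Xb(b+s)\ge2s\left[\sqrt{1+b}\,|{\cal D}|+2-s-3b\right].\label{am}
\end{equation}
Since $|{\cal D}|^2=\sigma^2+2b(s-2)+b^2$, we have $|{\cal D}|\ge\sigma+b(s-2)/\sigma$. Also $\sqrt{1+b}\ge1+(\sqrt2-1)b$ for $0\le b\le1$. For $s\ge4$ the bracket in Eq.~(\ref{am}) is therefore at least
\[
h\left(1-\frac b3\right)+b\,[\phi(s)-3],\qquad\phi(s)=\frac{s-2}{\sigma}+(\sqrt2-1)\sigma+\frac h3.
\]
The first term of $\phi$ increases with $s$. The other two have the derivative $(\sqrt2-2/3)s/\sigma-1/3$, which is positive for $s\ge4$. As $\phi(4)=3.12$, the bracket is at least $h(1-b/3)$.

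The denominator obeys
\[
u(2+b+s)\le(2+s)(1-b/2)(1+b/6)\le(2+s)(1-b/3).
\]
The second term of Eq.~(\ref{two}) is thus at least $2srh/(2+s)$, and
\[
\frac{1}{|R_i|V_P}\ge\frac{2s}{2+s}\,(1+rh).
\]
With Eq.~(\ref{par}) this is the bound (\ref{max}). At $b=0$ the restriction on $s$ is not needed, and every step is an equality for $X=\sigma$, which is Eq.~(\ref{opt}).

At the optimum the impedance of the stack is
\begin{equation}
Z=\frac{1}{\nu Ch}-\frac{i}{2\omega C}.\label{Zopt}
\end{equation}
For $\omega\gg\nu$, Eq.~(\ref{opt}) becomes the plasma-Bloch resonance condition used in Ref.~\cite{IJ}, which is thereby shown to be the best choice. In the same limit $N_*\to2\nu R_SC_1$. The contacts act as a fixed number of extra periods, and the optimised responsivity has no $RC$ roll-off.

\subsection{Sum rule}

Now fix the device and its bias $0<u\le1$, and vary the frequency $f=\omega/2\pi$. For every linear, time-invariant, passive network between a single-mode antenna and the stack,
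\begin{equation}
\int_0^\infty|R_i|\,df\le\frac{2u\,e}{N_{\rm eff}\hbar}\le\frac{2e}{N_{\rm eff}\hbar}.\label{sum}
\end{equation}
The last constant cannot be lowered. The network may contain the series resistance and the phonon and plasmon resonances of Refs.~\cite{I02,I14}. This is a bound of the Bode--Fano type \cite{Fano} for the rectified current, and we derive it by the method of storage functions \cite{Willems}.

We use $1/\nu$, $V_P$ and $2I_P$ as the units of time, voltage and current. Let $a(t)$ be the ac voltage and $\xi+i\eta$ the first-order change of $\chi$, so that $\eta$ is the electronic ac current. For $j=(1+u^2)\eta$ and $q=\xi+u\eta$, Eq.~(\ref{main}) gives
\begin{equation}
\dot j=a-(1+u^2)(j-uq),\qquad\dot q=-bq-uj.\label{jq}
\end{equation}
For a monochromatic signal it follows that $\langle q^2\rangle=u^2\langle j^2\rangle/(b^2+s)$, and that the absorbed power is $\langle a\eta\rangle=\langle j^2\rangle(b+s)/(b^2+s)$. Multiplying the latter by Eq.~(\ref{R0}) and using $2+b-b^2=(1+u^2)(1+b)$, we find the rectified current
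\begin{equation}
|\Delta I|=\frac{u}{1+u^2}\langle j^2\rangle+\frac{1+b}{u}\langle q^2\rangle.\label{quad}
\end{equation}
A dc load can only reduce it, since $G(0)\ge0$.

Put $\kappa=(1+\sqrt b)/(1-\sqrt b)$, so that $u(\kappa-1)=2\sqrt{\kappa b}$. For any waveform, Eq.~(\ref{jq}) gives
\begin{equation}
a\eta=\frac{d}{dt}\left[\frac{j^2}{2(1+u^2)}+\frac{\kappa q^2}{2}\right]+\left(j+\sqrt{\kappa b}\,q\right)^2.\label{store}
\end{equation}
The rest of the circuit, including $C$, is passive. For a system starting from rest, the square bracket therefore never exceeds the energy that has arrived at the antenna.

Let $\varphi(t)$ be the incident wave, normalised so that $\varphi^2$ is its power. Let $y(t)=\int F(t-t')\varphi(t')\,dt'$ stand for $j$ or $q$, and let $c=1/(1+u^2)$ or $c=\kappa$, respectively. We have shown that
\[
\tfrac12cy(0)^2\le\int_{-\infty}^0\varphi^2dt.
\]
Choosing $\varphi(t)=F(-t)$ on $-T<t<0$ and letting $T\to\infty$ gives $\int F^2dt\le2/c$. By Parseval's theorem, $\int_0^\infty(\langle y^2\rangle/P_i)\,df\le1/c$. Equation (\ref{quad}) now yields
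\[
\int_0^\infty|R_i|\,df\le u+\frac{1+b}{u\kappa}=u+u\,\frac{1+b}{(1+\sqrt b)^2}\le2u.
\]
The unit of this integral is $\nu/V_P=e/N_{\rm eff}\hbar$, which proves Eq.~(\ref{sum}).

To see that the constant is sharp, take $u=1$ and $R_S=0$, and connect an antenna of resistance $Z_A$ directly. Let $C\to0$ at fixed $I_P$, which is the limit of a high plasma frequency. The antenna emf ${\cal E}$ satisfies $\langle{\cal E}^2\rangle=4\zeta P_i$, with $\zeta=2I_PZ_A/V_P$. Equation (\ref{jq}) gives $j={\cal E}/(iw+2+\zeta/2+2/iw)$ and $q=-j/iw$. Each of the two terms of Eq.~(\ref{quad}), divided by $P_i$, then integrates to $\zeta/(4+\zeta)$. By Fatou's lemma, the integral comes arbitrarily close to the bound for large $\zeta$ and sufficiently small $C$.

\section{RESULTS AND DISCUSSION}

All numbers in this section are direct evaluations of the formulae above.

\subsection{Long superlattices}

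We first apply Eq.~(\ref{max}), with $\alpha=\Gamma=0$, to the diodes of Ref.~\cite{IJ}. They have $N=100$, $d=5$ nm, dielectric constant 13 and $\hbar\nu=2$ meV. Their series resistance, 10 $\Omega$ for a mesa of radius 2 $\mu$m, corresponds to the resistivity $\varrho_1=1.26\times10^{-6}\ \Omega\,$cm$^2$.

The maximum is 3.0 A/W at 1 THz and 2.2 A/W at 3 THz. The published values are thus already at the limit for this length: no change of doping, sub-threshold bias or passive antenna circuit can raise them appreciably. The sum rule restricts the same diodes to 30 (A/W)$\,$THz.

\subsection{Three-well detector}

Consider next $N=2$ with $d=10$ nm, effective mass $0.067m_e$, and $10^{12}$ electrons per cm$^2$ in each well at 300 K. Per unit area, $C_1=1.15\ \mu$F/cm$^2$ and $e^2D=3.36\ \mu$F/cm$^2$. Hence $\alpha=0.343$, $N_{\rm eff}=2.69$ and $E_T=48$ meV.

We keep $\hbar\nu_0=2$ meV and take $\Gamma=\nu_0$, so that $\hbar\nu=3$ meV. Equation (\ref{rmin}) then allows contact resistivities down to $\varrho_2=1.96\times10^{-7}\ \Omega\,$cm$^2$. For this structure Eq.~(\ref{main}) is exact. It is also stable up to and including the peak, since condition (\ref{stab}) reads $0.99<4/3$.

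\begin{table}[h]
\caption{Responsivity (A/W) from Eq.~(\ref{max}) for two contact resistivities. The miniband width $\Delta$ and the peak current density $j_P$ refer to $N=2$ and follow from Eqs.~(\ref{wp}) and (\ref{opt}). For $N=2$ at 1 THz, where $\omega<2\nu$, the entries are the optimum at $u=1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & & \multicolumn{2}{c}{$N=2$} & \multicolumn{2}{c}{$N=100$} & \\
$f$ (THz) & $\Delta$ (meV) & $j_P$ (kA/cm$^2$) & $\varrho_1$ & $\varrho_2$ & $\varrho_1$ & $\varrho_2$ & $e/\hbar\omega$\\
\hline
1 & 10 & 43 & 15.9 & 60.8 & 3.02 & 3.55 & 242\\
2 & 17 & 124 & 12.0 & 42.0 & 2.35 & 2.71 & 121\\
3 & 25 & 271 & 11.2 & 38.3 & 2.23 & 2.56 & 81\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are collected in Table~\ref{tab}. With the contacts of Ref.~\cite{IJ}, the short structure is five times more responsive than the best long diode. With the resistivity $\varrho_2$ the factor is 15--17. The responsivity is then at least about twice the value $e/2kT=19$ A/W of an ideal Schottky diode. These designs have $\ell/L=1.3$--$3.1$ and $J/\hbar\nu=0.8$--$2.1$, so they lie outside both the bulk theory and the theory of sequential tunnelling.

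No separate matching network is needed. At 2 THz, with the resistivity $\varrho_2$ and an area of 1 $\mu$m$^2$, Eq.~(\ref{Zopt}) gives $Z+R_S=(42-9i)\ \Omega$. A 50 $\Omega$ antenna delivers 98\% of its power to this load, and $|R_i|=41$ A/W.

\subsection{Optimised length and quantum efficiency}

Shortening the stack lowers $N_{\rm eff}$ but increases the broadening $\Gamma/N$. At 2 THz and with the resistivity $\varrho_2$, Eq.~(\ref{max}) gives 36, 42, 40, 33 and 21 A/W for $N=1$, 2, 3, 5 and 10. The last three values rest on the first-order result of Sec.~III\,A. For these parameters the three-well structure is the best one.

In units of the quantum efficiency, Eq.~(\ref{max}) reads
\begin{equation}
\frac{|R_i|_{\max}}{e/\hbar\omega}=\frac{\omega/2\nu+\nu/\omega}{N_{\rm eff}+N_*}.
\end{equation}
For the three-well structure with $\Gamma=\nu_0$ and the lowest resistance allowed by Eq.~(\ref{rmin}), this ratio exceeds unity when $\omega\ge9.4\,\nu$. At fixed $\omega/\nu$, $\alpha$ and $\Gamma/\nu_0$, every small parameter in Eq.~(\ref{valid}) is proportional to $\nu$. For sufficiently narrow lines the model therefore allows a stable, absorbing detector that surpasses $e/\hbar\omega$. With the room-temperature rates used above, this does not happen in the 1--3 THz band.

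\subsection{Range of validity}

The results are exact statements about the model of Sec.~II, and several limitations should be kept in mind.

The scattering rate is taken from Ref.~\cite{IJ} and may be larger in heavily doped wells. Doubling both $\nu_0$ and $\Gamma$ at the resistivity $\varrho_2$ lowers the 2 THz value from 42 to 20 A/W. The largest of the small parameters in Eq.~(\ref{valid}) is $I_P/en\Gamma$, which equals 0.09, 0.25 and 0.56 for the three rows of Table~\ref{tab}. The 3 THz row is thus at the margin of the model.

We have neglected exchange effects and any capacitance shunting the contacts, and we have not calculated the noise. For $N\ge3$, stability has been proved only for ideal end wells and $u^2<1/N$. At higher bias it remains an assumption, as in the earlier theory.

\section{CONCLUSIONS}

We have solved the self-consistent kinetic equation for a finite superlattice with a narrow miniband. Its response to an arbitrary voltage keeps the Esaki--Tsu form when the sample is shorter than the mean free path. The end wells enter through the replacements $N\to N+2\alpha$ and $\nu_0\to\nu_0+\Gamma/N$, which are exact for one and two periods. For these structures the uniform state is stable up to the current peak, under an explicit condition in the case of two periods.

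The responsivity has the sharp maximum (\ref{max}), and its frequency integral has the sharp bound (\ref{sum}). The first result shows that the 2--3 A/W predicted for 100-period diodes cannot be improved appreciably by passive means at that length and scattering rate. For a three-well structure with the same intrinsic scattering rate, the theory gives 11--16 A/W with the same contacts and 38--61 A/W with better ones. The latter values amount to between one quarter and nearly one half of the quantum efficiency, at room temperature and without a magnetic field.

\end{document}
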